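\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{corr}{Corollary}
\newtheorem{propp}{Proposition}
\newtheorem{probb}{Problem}
\newcommand{\mn}{\operatorname{min}\nolimits}
\newcommand{\mx}{\operatorname{max}\nolimits}
\newcommand{\lsr}{\check\rho}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title{The slowest growth of products of nonnegative integer matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Sigma$ be a finite set of nonnegative integer matrices and let
$$\mn_t(\Sigma)=\min\{\|A_1\cdots A_t\| : A_i\in\Sigma\}.$$
We prove that this sequence is eventually zero, bounded, of order
$t^{q+o(1)}$, of order $\exp(t^{\alpha+o(1)})$, or exponential. The
exponents are rational and computable, and the values that occur are exactly
the rationals $q\ge1$ and $0<\alpha<1$. Deciding the type of growth, and in
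particular whether the lower spectral radius equals one, is PSPACE-complete.
\end{abstract}

\section{Introduction}

Two numbers describe the extreme behaviors of long products of matrices from
a finite set $\Sigma$. The joint spectral radius is the exponential growth
rate of the largest norm $\mx_t(\Sigma)$ of a product of length $t$. The
\emph{lower spectral radius}
$$\lsr(\Sigma)=\lim_{t\to\infty}\mn_t(\Sigma)^{1/t}$$
is that of the smallest norm. The first number measures a switched linear
system under the worst switching, and the second under the best. Throughout,
the norm of a matrix is the sum of the absolute values of its entries.

For nonnegative integer matrices, Jungers, Protasov and Blondel \cite{JPB}
described the largest products completely. The sequence $\mx_t(\Sigma)$ is
eventually zero, of order $t^k$ for an integer $k$, or exponential, and the
cases can be told apart in polynomial time. They pointed out that the
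corresponding question for the lower spectral radius is NP-hard. We solve
that question here. We show that exactly one of the following cases holds,
where the estimates are for large $t$ and $c,C$ are positive constants.
\begin{enumerate}
\item $\lsr=0$. Some product is zero, and $\Sigma$ is called \emph{mortal}.
\item $\lsr=1$ and $\mn_t(\Sigma)$ is bounded.
\item $\lsr=1$ and the growth is \emph{polynomial}: for a rational $q\ge1$,
$$t^q/(\log t)^C\le\mn_t(\Sigma)\le Ct^q .$$
\item $\lsr=1$ and the growth is \emph{intermediate}: for a rational
$0<\alpha<1$,
$$c\,t^\alpha\le\log\mn_t(\Sigma)\le C\,t^\alpha\log t .$$
\item $\lsr>1$, and the growth is exponential.
\end{enumerate}

Fractional degrees, logarithmic factors and intermediate growth never occur
for the largest products. For the smallest products they appear in simple
examples. For the pair
\begin{equation}\label{exsqrt}
\begin{pmatrix}1&0&0&0\\0&1&0&0\\0&0&2&0\\0&0&0&1\end{pmatrix},\qquad
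\begin{pmatrix}2&0&0&0\\0&1&1&0\\0&0&0&1\\0&0&0&1\end{pmatrix}
\end{equation}
the logarithm of $\mn_t$ is of order $\sqrt t$. For the pair
\begin{equation}\label{exlog}
\begin{pmatrix}1&1&0&0\\0&1&1&0\\0&0&1&0\\0&0&0&1\end{pmatrix},\qquad
\begin{pmatrix}1&1&0&0\\0&0&1&0\\0&0&1&1\\0&0&0&1\end{pmatrix}
\end{equation}
the value $\mn_t$ itself is of order $t^2/\log t$.

Earlier results on the lower spectral radius are mostly hardness results or
numerical methods. Tsitsiklis and Blondel \cite{TB} proved that it is
NP-hard to approximate for binary matrices, and impossible to approximate
for integer matrices of arbitrary sign. Mortality is undecidable for signed
matrices \cite{Pat} and PSPACE-complete for binary ones \cite{KRS}. For
nonnegative matrices there are algorithms based on antinorms \cite{GP,GM},
which compute or bracket $\lsr$ under additional hypotheses. The max-plus
analogue of $\lsr$ can always be approximated, but its comparison with a
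threshold is undecidable \cite{DGM}. To our knowledge, the equality
$\lsr=1$ was not known to be decidable for nonnegative integer matrices.

The closest earlier work is that of Colcombet, Daviaud and Zuleger
\cite{CDZ}. For a max-plus automaton with nonnegative weights, they proved
that the longest word of value at most $N$, when it exists for all $N$, has
length of order $N^\beta$ with a computable rational $\beta$. We owe to them
the plan of our proof: use Simon's factorization forests \cite{Simon} to
reduce to nested repetitions, and then optimize the numbers of repetitions.
In their setting a word is valued by its heaviest path. In ours the weights
of all paths are added, so the number of paths can be the only source of
growth. This affects case 4, and it is entirely responsible for case 3, which
has no counterpart in \cite{CDZ} and needs a different reduction. The
criteria for the largest products in terms of ambiguous cycles go back to
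Weber and Seidl \cite{WS}.

Our results also apply to the tracking problem discussed in \cite{JPB}. There
one counts the paths of a labelled graph that agree with an observed sequence
of labels, and \cite{JPB} treats the least informative observations.
Corollary~\ref{corseries} treats the most informative ones.

In summary, the list above is complete, and the exponents $\alpha$ and $q$
can be computed from $\Sigma$ (Theorems~\ref{thalpha} and~\ref{thq}).
Recognizing any one of the five cases is PSPACE-complete
(Theorem~\ref{thpspace}). Every rational exponent allowed by the list occurs
for binary matrices (Theorem~\ref{threal}). Problems 1 and 2 of \cite{JPB}
ask whether growth at the critical rate is always an exact power of $t$, and
whether it at least has an integer exponent. For the smallest products of
nonnegative integer matrices we thus obtain the full answer. The growth need
not be a power. An exponent always exists, for $\mn_t$ or for its logarithm,
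and it is rational but need not be an integer.

Section~\ref{tools} introduces the nested repetitions that we use.
Section~\ref{expo} separates the values of $\lsr$ and finds $\alpha$, and
Section~\ref{poly} finds $q$. Section~\ref{complexity} determines the
complexity of the classification. Section~\ref{rates} constructs the
examples, and Section~\ref{problems} gives two extensions and some open
problems.

\section{Auxiliary facts and notation}\label{tools}

The matrices of $\Sigma$ are $n\times n$ with nonnegative integer entries. We
index them by letters and write $A_w$ for the product along a word $w$ of
length $|w|$. The indices $1,\dots,n$ are called \emph{states}. Logarithms
are in base $2$. We write $f\asymp g$ if $f=O(g)$ and $g=O(f)$. A nonzero
integer matrix has norm at least one, so $\lsr\ge1$ unless $\Sigma$ is
mortal.

If $w=x_1\cdots x_D$, then $A_w(i,j)$ is the sum, over all \emph{walks}
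$i=k_0,k_1,\dots,k_D=j$, of their \emph{weights}
$\prod_\nu A_{x_\nu}(k_{\nu-1},k_\nu)$. We consider only walks of nonzero
weight. Every factor of such a weight is at least one.

The \emph{value} $[w]$ of a word is the matrix obtained from $A_w$ by
replacing all entries greater than $2$ by $2$. The values form a monoid $M$
with at most $3^{n^2}$ elements, in which $[x][y]=[xy]$. The product in $M$
is the usual product followed by the same truncation. For each $u\in M$ we
fix a word $\sigma(u)$ of value $u$. We shall often use the inequality
\begin{equation}\label{context}
A_{x'xx''}(i,j)\ge A_x(k,l)\qquad\text{whenever } [x']_{ik}\,[x'']_{lj}>0 .
\end{equation}

Given an idempotent $e\in M$, we write $i\to j$ if $e_{ij}>0$. A state $c$ is
\emph{light} if $e_{cc}=1$ and \emph{heavy} if $e_{cc}=2$. It lies
\emph{between} $i$ and $j$ if $i\to c\to j$.

\begin{lemm}\label{lemidem}
Let $e\in M$ be idempotent.
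\begin{enumerate}
\item The relation $\to$ is transitive. If $i\to j$, then a light or heavy
state lies between $i$ and $j$.
\item Consider a product of $D$ words of value $e$, and suppose that no heavy
state lies between $i$ and $j$. Then a walk from $i$ to $j$ never returns to
a state that it has left. It can stay only at light states, and each step
that stays has weight one.
\end{enumerate}
\end{lemm}

\begin{proof}
Transitivity follows from $e^2=e$. If $i\to j$, then $e=e^{n+2}$ gives a path
of $n+2$ edges from $i$ to $j$. Some interior state $c$ of this path is
repeated, so $i\to c\to c\to j$.

If a state $k$ occurs twice in a walk from $i$ to $j$, then $k\to k$ and $k$
lies between $i$ and $j$. Hence $k$ is light, and a step from $k$ to $k$ has
weight one. If another state $l$ occurred between the two visits, then
$e_{kk}^2+e_{kl}e_{lk}\ge2$, and $k$ would be heavy.
\end{proof}

We use the following theorem of Simon \cite{Simon}. \emph{Every nonempty word
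is the root of an ordered tree of height at most $9|M|$ with these
properties. The leaves are letters, and every inner node is the
concatenation of its children. An inner node either has two children, or all
its children have the same idempotent value.} We call this a
\emph{factorization tree}.

\begin{lemm}\label{lemmark}
Let $w=x_1\cdots x_D$ be an inner node of a factorization tree, and let its
children be colored with at most $L$ colors. Then either some child has
length at least $|w|/8$, or the following holds. All children have the same
idempotent value, and there is a set $R\subset\{3,\dots,D-2\}$ such that
\begin{itemize}
\item any two elements of $R$ differ by at least $3$;
\item the children $x_\nu$, $\nu\in R$, have the same color and total length
at least $|w|/(6L)$.
\end{itemize}
\end{lemm}

\begin{proof}
If all children are shorter than $|w|/8$, then $D>8$, and
$x_3,\dots,x_{D-2}$ have total length at least $|w|/2$. Group these children
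by color and by index modulo $3$, and take the group of largest total length.
\end{proof}

We now describe the words that turn out to be nearly optimal. A
\emph{scheme} is a finite list of operations. It has a value $s\in M$ and a
number $h\ge0$ of iterations. For positive integers $N=(N_1,\dots,N_h)$ it
generates a set of words of value $s$, called its \emph{instances}. The first
operation is a start, and each later one is a multiplication or an iteration.
\begin{itemize}
\item \emph{Start.} The value $s$ is the value of a letter, and $h=0$. The
only instance is one fixed letter of this value.
\item \emph{Multiplication by $u,v\in M$.} The value becomes $usv$. The new
instances are the words $\sigma(u)w\sigma(v)$, where $w$ is an old instance.
\item \emph{Iteration.} This is allowed if the current value is an idempotent
$e$. The value is unchanged and $h$ becomes $h+1$. The new instances are the
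words
\begin{equation}\label{iter}
\sigma(e)\,w_1\,\sigma(e)\,w_2\cdots\sigma(e)\,w_p\,\sigma(e),
\qquad 1\le p\le N_{h+1},
\end{equation}
where $w_1,\dots,w_p$ are old instances. The factors $\sigma(e)$ are called
\emph{spacers}.
\end{itemize}
A scheme is \emph{short} if it has at most $K=9\cdot3^{n^2}+1$ operations.
The number of short schemes is at most a number $Q$ that depends only on $n$.
Let $\Delta_h$ be the set of $\xi\in\mathbb R^h$ with $\xi_k\ge0$ and
$\sum_k\xi_k=1$.

\begin{lemm}\label{lemlength}
Fix a scheme with $h\ge1$ and a point $\xi\in\Delta_h$. There is a constant
$C$ such that, for all large $t$, some instance $w$ with parameters
$N_k=\lceil t^{\xi_k}\rceil$ satisfies $\mn_t(\Sigma)\le C\|A_w\|$.
\end{lemm}

\begin{proof}
The longest instance has length at least $N_1\cdots N_h\ge t$. In the
shortest instance every iteration has $p=1$, and its length does not depend
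on $t$. In any other instance, choose an innermost occurrence of
\eqref{iter} with $p\ge2$, and delete $w_p$ and the last spacer. The result
is again an instance, shorter by at most a constant $B$. So some instance
$w$ has length between $t-B$ and $t$. Append arbitrary letters to reach
length $t$. This multiplies the norm by at most a constant.
\end{proof}

Finally, if $X=(X_{ij})$ is an array of sets and $u,v\in M$, we put
$$(uXv)_{ij}=\bigcup\{X_{kl} : u_{ik}v_{lj}>0\}.$$

\section{Intermediate and exponential growth}\label{expo}

\begin{theo}\label{thalpha}
Let $\Sigma$ be a finite set of nonnegative integer matrices that is not
mortal. One can compute a rational number $\alpha\in[0,1]$ such that, for
large $t$,
$$\log\mn_t(\Sigma)\le C\,t^\alpha\log t,$$
and, if $\alpha>0$,
$$\log\mn_t(\Sigma)\ge c\,t^\alpha .$$
In particular, $\lsr(\Sigma)>1$ if and only if $\alpha=1$.
\end{theo}

The logarithm of an entry of an instance behaves like the largest of several
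products $N_I=\prod_{k\in I}N_k$, where $N_\emptyset=1$. To list these
products, we attach to each scheme an array $\cE$. Its entry $\cE_{ij}$ is a
family of subsets of $\{1,\dots,h\}$, defined as follows.
\begin{itemize}
\item At the start all the families are empty.
\item Multiplication by $u,v$ replaces $\cE$ by $u\cE v$.
\item Iteration replaces $\cE_{ij}$ by
$$(e\cE e)_{ij}\ \cup\ \bigl\{I\cup\{h+1\} : I\in\cE_{kl},\ i\to k,\
l\to k,\ l\to j\bigr\}.$$
\item After every operation, including the start, the empty set is added to
$\cE_{ij}$ whenever the current value has $s_{ij}=2$.
\end{itemize}
By induction, $\cE_{ij}$ is nonempty exactly when $s_{ij}=2$. The second
family in the iteration rule records the steps from $k$ to $l$ that can be
repeated, because a walk can return from $l$ to $k$.

The next lemma shows that these products bound the entries of instances from
above. The one after it shows that they bound the entries of \emph{arbitrary}
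words from below.

\begin{lemm}\label{lemupE}
For each scheme there is a constant $C$ such that every instance $w$ with
parameters $N$ satisfies
$$\log A_w(i,j)\le C\log T\cdot\max_{I\in\cE_{ij}}N_I
\qquad\text{whenever } s_{ij}=2,$$
where $T=2N_1\cdots N_h$.
\end{lemm}

\begin{proof}
We use induction on the number of operations. The start is clear. For a
multiplication, the new entry $(i,j)$ is at most a constant times the largest
old entry $(k,l)$ with $u_{ik}v_{lj}>0$, and the claim follows.

Consider an iteration \eqref{iter} and an entry with $e_{ij}=2$. Let
$\Phi\ge1$ be the maximum of $N_I$ over the new family $\cE_{ij}$. Expand the
entry into walks through the $2p+1$ factors. If such a walk goes from $k$ to
$l$ in a factor $w_\nu$, then $i\to k$ and $l\to j$. So, by induction, the
logarithm of the weight of this step is $O(\Phi\log T)$. If in addition
$l\to k$, it is $O(\Phi\log T/N_{h+1})$.

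Suppose first that no heavy state lies between $i$ and $j$. By
Lemma~\ref{lemidem}, each walk has fewer than $n$ steps that change the
state, and its other steps have weight one. There are $O((2p+2)^n)$ walks.
Hence the logarithm of the entry is $O(\Phi\log T)$.

Suppose now that a heavy state $c$ lies between $i$ and $j$. The old family
$\cE_{cc}$ contains the empty set, so the new family $\cE_{ij}$ contains
$\{h+1\}$, and $\Phi\ge p$. There are at most $n^{2p}$ walks. The spacers
contribute $O(p)$ to the logarithm of the weight of a walk. A walk has at
most $n$ steps from $k$ to $l$ with $l\not\to k$, because it never visits $k$
again after such a step. These steps contribute $O(\Phi\log T)$. There are at
most $p\le N_{h+1}$ remaining steps in the factors $w_\nu$, and they also
contribute $O(\Phi\log T)$ in total.
\end{proof}

\begin{lemm}\label{lemlowE}
There is a constant $c>0$, depending only on $n$, with the following
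property. For every nonempty word $w$ there are a short scheme of value $[w]$
and real numbers $N_1,\dots,N_h\ge1$ such that
\begin{equation}\label{lowE}
N_1\cdots N_h\ge c|w|,\qquad
\log A_w(i,j)\ge c\,N_I\quad\text{for all } i,j\text{ and all } I\in\cE_{ij}.
\end{equation}
\end{lemm}

\begin{proof}
We go up a factorization tree of $w$. Each level adds one operation to the
scheme and multiplies $c$ by a positive factor that depends only on $n$. The
height is at most $K-1$, so this proves the lemma. For a letter, take the
start with its value and $c=1$.

Let $w=x_1\cdots x_D$ be an inner node, and suppose that \eqref{lowE} holds
for its children with a constant $c\le1$. Color each child by its scheme and
apply Lemma~\ref{lemmark}.

Suppose that $w=x'xx''$ for a child $x$ with $|x|\ge|w|/8$. Take the scheme
of $x$ followed by multiplication by $[x'],[x'']$, and keep the parameters.
The bounds for the sets inherited from $x$ follow from \eqref{context}. The
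bound for an added empty set says only that an entry is at least $2$.

Otherwise all children have an idempotent value $e$. The children $x_\nu$,
$\nu\in R$, have the same scheme, with array $\cE$ and $h$ iterations, and
their total length is $\ell\ge|w|/(6Q)$. Let $N^{(\nu)}$ be the parameters of
$x_\nu$. Choose $\mu\in R$ at random with probability $|x_\mu|/\ell$. For each
$I\subset\{1,\dots,h\}$, the mean of $N^{(\mu)}_I/|x_\mu|$ is
$\ell^{-1}\sum_{\nu\in R}N^{(\nu)}_I$. By Markov's inequality and a union
bound over the $2^h$ sets $I$, some $\mu$ satisfies
\begin{equation}\label{markov}
\frac{\ell}{|x_\mu|}\,N_I^{(\mu)}\le2^{h+1}\sum_{\nu\in R}N_I^{(\nu)}
\qquad\text{for all } I .
\end{equation}
Take the common scheme followed by an iteration. Put $N_k=N_k^{(\mu)}$ for
$k\le h$, and $N_{h+1}=\ell/|x_\mu|\ge1$. Then
$N_1\cdots N_{h+1}\ge c\ell$.

The words before and after $x_\mu$ both have value $e$. So \eqref{context}
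gives the bounds for the sets in $(e\cE e)_{ij}$, and an added empty set is
treated as before. Now let $I\in\cE_{kl}$ with $i\to k$, $l\to k$ and
$l\to j$. The stretches of $w$ before, between and after the children indexed
by $R$ all have value $e$. So a walk from $i$ to $j$ can go from $k$ to $l$ in
every one of these children. By \eqref{markov},
$$\log A_w(i,j)\ge\sum_{\nu\in R}\log A_{x_\nu}(k,l)
\ge c\sum_{\nu\in R}N_I^{(\nu)}\ge c\,2^{-h-1}N_{I\cup\{h+1\}} .$$
This completes the induction, since $h\le K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thalpha}]
For a scheme $S$ with $h\ge1$ put
$$\alpha(S)=\min_{\xi\in\Delta_h}\ \max_{i,j}\ \max_{I\in\cE_{ij}}\
\sum_{k\in I}\xi_k ,$$
where a maximum over an empty range is $0$. This is the value of a linear
program with integer coefficients, so it is a computable rational number in
$[0,1]$. Let $\alpha$ be the least value of $\alpha(S)$ over the short schemes
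with $h\ge1$. Such schemes exist, since every letter has a power of
idempotent value.

For any scheme $S$ with $h\ge1$, short or not, Lemmas~\ref{lemlength} and
\ref{lemupE} with an optimal $\xi$ give
\begin{equation}\label{upalpha}
\log\mn_t(\Sigma)=O\bigl(t^{\alpha(S)}\log t\bigr).
\end{equation}
This proves the upper bound.

Let $\alpha>0$, and let $w$ be a word of length $t>1/c$. Apply
Lemma~\ref{lemlowE}. The product $P=N_1\cdots N_h$ is at least $ct>1$, so
$h\ge1$. The point $\xi_k=\log N_k/\log P$ lies in $\Delta_h$. Hence some $I$
in some family $\cE_{ij}$ satisfies $N_I\ge P^\alpha$, and
\begin{equation}\label{lowalpha}
\log\|A_w\|\ge c\,(ct)^\alpha .
\end{equation}
If $\alpha=1$, this gives $\lsr>1$. If $\alpha<1$, then \eqref{upalpha} gives
$\lsr=1$.
\end{proof}

The constant in \eqref{lowalpha} depends only on $n$. This gives the
counterpart of the gap for the joint spectral radius in
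\cite[Corollary 2]{JPB}.

\begin{corr}\label{corgap}
For each $n$ there is a computable $\gamma_n>0$ such that no finite set of
nonnegative integer $n\times n$ matrices has $1<\lsr<1+\gamma_n$.
\end{corr}

\section{The rate of polynomial growth}\label{poly}

If $\alpha=0$, then $\mn_t(\Sigma)$ is bounded by a power of $t$. In this
section we find the best exponent.

\begin{theo}\label{thq}
Suppose that $\Sigma$ is not mortal and $\alpha=0$. One can compute a
rational number $q$ such that, for large $t$,
$$t^q/(\log t)^C\le\mn_t(\Sigma)\le Ct^q .$$
Moreover, either $q=0$ or $q\ge1$.
\end{theo}

The averaging in Lemma~\ref{lemlowE} loses a constant factor in the
\emph{logarithm} of an entry, so it cannot determine $q$. We need to count
walks up to a constant factor instead.

We attach to each scheme a second array $\cP$. Its entry $\cP_{ij}$ is either
the symbol $\infty$ or a finite set of vectors $m$ of $h$ nonnegative
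integers. A vector stands for the monomial $N^m=N_1^{m_1}\cdots N_h^{m_h}$.
A union that involves $\infty$ equals $\infty$.
\begin{itemize}
\item At the start, $\cP_{ij}$ consists of the vector of length zero if
$s_{ij}>0$, and is empty otherwise.
\item Multiplication by $u,v$ replaces $\cP$ by $u\cP v$.
\item Iteration replaces $\cP_{ij}$ by $\infty$ if $(e\cP e)_{ij}=\infty$ or
if a heavy state lies between $i$ and $j$. Otherwise the new $\cP_{ij}$
consists of all vectors
\begin{equation}\label{chain}
\bigl(m^{(1)}+\dots+m^{(r)},\ r\bigr),\qquad
m^{(\beta)}\in(e\cP e)_{c_{\beta-1}c_\beta},
\end{equation}
where $r\ge0$ and $c_0,\dots,c_r$ are distinct light states with
$i\to c_0\to\dots\to c_r\to j$.
\end{itemize}
By induction and Lemma~\ref{lemidem}, $\cP_{ij}$ is empty exactly when
$s_{ij}=0$. The sets $(e\cP e)_{c_{\beta-1}c_\beta}$ in \eqref{chain} are
nonempty. They are also different from $\infty$, by transitivity, because
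$(e\cP e)_{ij}$ is. A scheme is \emph{tame} if no entry of its final array
$\cP$ is $\infty$. The arrays of its earlier stages may contain $\infty$.

\begin{lemm}\label{lemupP}
For each scheme there is a constant $C$ such that every instance $w$ with
parameters $N$ satisfies
$$A_w(i,j)\le C\max_{m\in\cP_{ij}}N^m$$
whenever $\cP_{ij}$ is neither empty nor $\infty$.
\end{lemm}

\begin{proof}
The start and the multiplications are treated as in Lemma~\ref{lemupE}.
Consider an iteration \eqref{iter}. No heavy state lies between $i$ and $j$,
so the second part of Lemma~\ref{lemidem} applies. Group the walks from $i$
to $j$ by the sequence of distinct states that they visit. The number of
groups is bounded. If the sequence contains $g$ light states, its group
contains at most $(2p+2)^{\max(g-1,0)}$ walks. It therefore suffices to show
that each walk in this group has weight
$O\bigl(N^{m^{(1)}+\dots+m^{(r)}}\bigr)$ for some vector \eqref{chain} with
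$r\ge g-1$.

Extend the walk as follows. Whenever it goes from $k$ to $l$ in a spacer,
insert a state $c$ with $k\to c\to c\to l$. This state lies between $i$ and
$j$, so it is light. The extended sequence is still a path for the relation
$\to$. As in Lemma~\ref{lemidem}, it never returns to a state that it has
left. Let $c_0,\dots,c_r$ be its distinct light states, in order. Then
$i\to c_0\to\dots\to c_r\to j$ and $r\ge g-1$.

Fewer than $n$ steps of the walk change the state, and the other steps have
weight one. So the spacers contribute a bounded factor to the weight.
Consider a step from $k$ to $l\ne k$ in a factor $w_\nu$. In the extended
sequence, take the last light state at or before $k$ and the first one at or
after $l$. They exist, because $w_\nu$ has a spacer on each side. They are
distinct and consecutive, so they are $c_{\beta-1}$ and $c_\beta$ for some
$\beta$, and $c_{\beta-1}\to k$, $l\to c_\beta$. By induction, the step has
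weight $O\bigl(N^{m^{(\beta)}}\bigr)$ for some
$m^{(\beta)}\in(e\cP e)_{c_{\beta-1}c_\beta}$. Different steps of this kind
give different $\beta$, because an inserted light state separates them. For
the remaining indices $\beta$, choose $m^{(\beta)}$ arbitrarily in its set.
\end{proof}

\begin{lemm}\label{lemlowP}
There are constants $c,C>0$, depending only on $n$, with the following
property. Let $t\ge2$ and $1\le|w|\le t$. Then there are a short scheme of
value $[w]$ and powers of two $1\le N_1,\dots,N_h\le t$ such that
\begin{enumerate}
\item $N_1\cdots N_h\ge c|w|/(\log t)^C$;
\item $A_w(i,j)\ge cN^m$ if $\cP_{ij}\ne\infty$ and $m\in\cP_{ij}$;
\item $A_w(i,j)\ge2^{(\log t)^2}$ if $\cP_{ij}=\infty$.
\end{enumerate}
\end{lemm}

\begin{proof}
We again go up a factorization tree, keeping $t$ fixed and adjusting $c\le1$
and $C$ at each level. The claim is clear for a letter.

Let $w=x_1\cdots x_D$ be an inner node. This time, color each child by its
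scheme \emph{and} its parameters. There are at most $L=Q(1+\log t)^K$ colors.
Apply Lemma~\ref{lemmark}. Suppose that its first alternative holds, or that
$|R|<(\log t)^2+n$. Then $w=x'xx''$ for a child $x$ with
$$|x|\ge\frac{|w|}{8L\bigl((\log t)^2+n\bigr)} .$$
Take the scheme of $x$ followed by multiplication by $[x'],[x'']$, and keep
the parameters. The three properties follow from this estimate and
\eqref{context}.

Otherwise $|R|\ge(\log t)^2+n$, and all children have an idempotent value
$e$. The children indexed by $R$ have the same scheme, with array $\cP$, and
the same parameters $N_1,\dots,N_h$. Follow this scheme by an iteration, and
let $N_{h+1}$ be the largest power of two not exceeding $|R|$. Summing
property 1 over the children indexed by $R$, we get
$$N_1\cdots N_{h+1}\ge\frac{c}{2(\log t)^C}\sum_{\nu\in R}|x_\nu|
\ge\frac{c\,|w|}{12L(\log t)^C},$$
which is property 1 for $w$.

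If $(e\cP e)_{ij}=\infty$, property 3 follows from \eqref{context}, applied
to any child indexed by $R$. If a heavy state lies between $i$ and $j$, a
walk can stay there through $x_2,\dots,x_{D-1}$. Then
$A_w(i,j)\ge2^{D-2}\ge2^{|R|}$, and property 3 holds again.

It remains to consider a vector \eqref{chain}. If $r=0$, property 2 is
trivial. Let $r\ge1$, and choose states $k_\beta,l_\beta$ such that
$$c_{\beta-1}\to k_\beta,\qquad l_\beta\to c_\beta,\qquad
m^{(\beta)}\in\cP_{k_\beta l_\beta}.$$
For any elements $\nu_1<\dots<\nu_r$ of $R$, consider the following walk. It
goes from $i$ to $c_0$ in $x_1$, and from $c_r$ to $j$ in $x_D$. In the three
children with indices $\nu_\beta-1,\nu_\beta,\nu_\beta+1$ it goes
$$c_{\beta-1}\to k_\beta\to l_\beta\to c_\beta .$$
In all other children it stays where it is. The spacing of $R$ makes these
instructions compatible. The weight of the walk is at least
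$\prod_\beta cN^{m^{(\beta)}}$.

Different choices of $\nu_1,\dots,\nu_r$ give different walks. Indeed,
suppose that two choices first differ at $\beta$, with
$\nu_\beta<\nu'_\beta$. After the child $x_{\nu_\beta+1}$, the first walk is
at $c_\beta$ and the second is at $c_{\beta-1}$. Since $r<n\le|R|$, the number
of choices is $\binom{|R|}{r}\ge(N_{h+1}/n)^r$. Therefore
$$A_w(i,j)\ge(c/n)^n\,N^{m^{(1)}+\dots+m^{(r)}}\,N_{h+1}^{\,r},$$
which is property 2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thq}]
For a tame scheme $S$ with $h\ge1$ put
$$q(S)=\min_{\xi\in\Delta_h}\ \max_{i,j}\ \max_{m\in\cP_{ij}}\
\sum_k m_k\xi_k .$$
The range of the maximum is nonempty because $\Sigma$ is not mortal. Again
$q(S)$ is a computable rational number. Lemmas~\ref{lemlength} and
\ref{lemupP} give
\begin{equation}\label{upq}
\mn_t(\Sigma)=O\bigl(t^{q(S)}\bigr).
\end{equation}

Let $t$ be large, and apply Lemma~\ref{lemlowP} to a word $w$ of length $t$
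and least norm. Since $\alpha=0$, we have $\|A_w\|<2^{(\log t)^2}$, so the
scheme is tame. Since $P=N_1\cdots N_h\ge ct/(\log t)^C>1$, it has $h\ge1$.
Thus short tame schemes with $h\ge1$ exist. Let $q$ be the least value of
$q(S)$ over them. Taking $\xi_k=\log N_k/\log P$, we get
$$\|A_w\|\ge cP^q\ge c\bigl(ct/(\log t)^C\bigr)^q .$$
Together with \eqref{upq}, this proves both bounds, after a change of $C$.

Finally, we claim that the nonzero coordinates of any vector in any
$\cP_{ij}$ form a final segment of $\{1,\dots,h\}$, possibly empty. This
property is preserved by sums. The vector \eqref{chain} is zero if $r=0$, and
it has a positive last coordinate otherwise, so the claim follows by
induction. Call a vector \emph{full} if all its coordinates are positive. If
a full vector occurs in $\cP$, then $q(S)\ge1$. If not, every vector has
first coordinate zero, and $\xi=(1,0,\dots,0)$ gives $q(S)=0$.
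\end{proof}

Theorems~\ref{thalpha} and~\ref{thq} prove the classification stated in the
introduction. Since a short scheme is described by a bounded amount of data,
only finitely many exponents $\alpha$ and $q$ occur in each dimension,
whatever the number of matrices and the size of their entries.

\section{Deciding the type of growth}\label{complexity}

Computing the exponents as above requires a search through all short schemes.
The type of growth can be found with much less memory.

\begin{theo}\label{thpspace}
For each of the five cases listed in the introduction, it is PSPACE-complete
to decide whether a given finite set of nonnegative integer matrices belongs
to that case. Hardness holds for binary matrices. For cases 2--5 it holds even
for sets that are known not to be mortal.
\end{theo}

\begin{proof}
To test whether $u\in M$, guess a word letter by letter and store only the
value of the current prefix. This uses nondeterministic polynomial space,
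which equals PSPACE by Savitch's theorem. Taking $u=0$ decides mortality.

Suppose that $\Sigma$ is not mortal. The following three criteria refer to
schemes of any length with $h\ge1$.
\begin{itemize}
\item $\lsr=1$ if and only if, for some scheme, no family $\cE_{ij}$ contains
$\{1,\dots,h\}$. Indeed, if this set occurs then $\alpha(S)=1$. If it does
not, the uniform $\xi$ gives $\alpha(S)\le1-1/h$. Now use \eqref{upalpha} and
Theorem~\ref{thalpha}.
\item $\mn_t$ is bounded by a polynomial if and only if some scheme is tame.
This follows from \eqref{upq} and the proof of Theorem~\ref{thq}.
\item $\mn_t$ is bounded if and only if some tame scheme has no full vector.
This follows from \eqref{upq} and the end of the same proof.
\end{itemize}

We guess a scheme one operation at a time, checking that the multipliers
belong to $M$. We store only its value, whether $h\ge1$, and three sets of
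pairs $(i,j)$:
\begin{itemize}
\item $F_1$, where $\cE_{ij}$ contains $\{1,\dots,h\}$;
\item $F_2$, where $\cP_{ij}=\infty$;
\item $F_3$, where $\cP_{ij}\ne\infty$ contains a full vector.
\end{itemize}
While $h=0$, the set $F_1$ consists of the entries of value $2$, the set
$F_2$ is empty, and $F_3$ consists of the nonzero entries. After that, the
three sets can be updated from the stored data. Under multiplication, $(i,j)$
enters a set if an old pair $(k,l)$ of that set has $u_{ik}v_{lj}>0$. Under
iteration:
\begin{itemize}
\item $(i,j)$ enters $F_1$ if an old pair $(k,l)\in F_1$ has $i\to k$,
$l\to k$ and $l\to j$;
\item $F_2$ is updated by the rule that defines $\infty$;
\item $(i,j)$ enters $F_3$ if there are distinct light states $c,c'$ and an
old pair $(k,l)\in F_3$ with $i\to c\to k$ and $l\to c'\to j$.
\end{itemize}
After each operation the pairs of $F_2$ are removed from $F_3$. The three
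criteria ask whether we can reach $h\ge1$ with $F_1$, with $F_2$, or with
$F_2\cup F_3$ empty. So each can be tested in polynomial space, and together
they determine the case.

Mortality of a set $\Gamma$ of binary matrices is PSPACE-complete \cite{KRS}.
This settles case 1. Fix a set $\Sigma_0$ of binary matrices that belongs to
case 2, 3 or 4. The identity matrix serves for case 2, and
Theorem~\ref{threal} below provides the other two. Let $U$ be the $2\times2$
matrix of ones, and put
$$\Sigma=\{(G\otimes U)\oplus A : G\in\Gamma,\ A\in\Sigma_0\}.$$
This set is binary and is not mortal. If $\Gamma$ is mortal, then
$\mn_t(\Sigma)=\mn_t(\Sigma_0)$ for large $t$. If it is not, then
$\mn_t(\Sigma)\ge2^t$. Hence cases 2--4 are PSPACE-hard. So is case 5,
because PSPACE is closed under complement.
\end{proof}

\section{The rates that occur}\label{rates}

\begin{theo}\label{threal}
For every rational $q\ge1$ there is a finite set of binary matrices with
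$\mn_t\asymp t^q$. For every rational $0<\alpha<1$ there is a finite set of
binary matrices whose growth is intermediate with exponent $\alpha$.
\end{theo}

We use two constructions. Start from $d\times d$ matrices $B_a$, and add new
letters called \emph{separators}. The separators cut a word $w$ into factors
$z_0,\dots,z_r$, which may be empty. Let $\mathbf 1$ be the column of $d$
ones.

In the \emph{product construction}, the old letters keep their matrices and
each separator gets the matrix $\mathbf 1\mathbf 1^T$. The product along $w$
then has norm $\prod_\nu\|B_{z_\nu}\|$.

In the \emph{sum construction}, an old letter $a$ and a separator get,
respectively, the matrices
$$\begin{pmatrix}1&0&0\\0&B_a&0\\0&0&1\end{pmatrix},\qquad
\begin{pmatrix}1&\mathbf 1^T&0\\0&0&\mathbf 1\\0&0&1\end{pmatrix}.$$
A walk either stays in the first state, stays in the last state, or spends
exactly one of the factors $z_\nu$ in the middle block. So the product along
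$w$ has norm $2+\sum_\nu\|B_{z_\nu}\|$.

\begin{proof}[Proof of Theorem~\ref{threal}]
We view a word $w$ of length $t$ over $\{1,\dots,h\}$ as a tree. The root is
$w$ and has level $h$. The children of a node $z$ of level $j$ are the
factors, possibly empty, into which the letter $j$ cuts $z$. They have level
$j-1$. The nodes of level $0$ are empty words and are the leaves. A node $z$
has $|z|+1$ leaves below it. Its degree is one more than its number of
letters $j$.

Let $N=\lceil(t+1)^{1/h}\rceil$. The \emph{balanced word} of length $t$ has,
at position $x$, the largest letter $j$ such that $N^{j-1}$ divides $x$. All
degrees in its tree are at most $N$.

\emph{Polynomial growth.} Write $q=1+p/h$ with integers $p\ge0$ and $h\ge1$.
Let $J_d$ be the $d\times d$ Jordan block with eigenvalue one, so that
$\|J_d^m\|\asymp(m+1)^{d-1}$. For each $j\le h$, put
$$B_j=J_2\otimes J_{p+1},\qquad B_a=J_2\otimes I\quad(a<j),$$
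and apply the sum construction with the letters greater than $j$ as
separators. Take the direct sum of these $h$ families. For a leaf $\lambda$,
let $d_j(\lambda)$ be the degree of its ancestor of level $j$. Then
$$\|A_w\|\asymp\sum_\lambda\sum_{j=1}^h d_j(\lambda)^p .$$
For the balanced word this is $O(tN^p)=O(t^q)$. For an arbitrary word, put
$D(\lambda)=\prod_jd_j(\lambda)$. A uniformly random descent from the root
ends at $\lambda$ with probability $1/D(\lambda)$, so
$\sum_\lambda1/D(\lambda)=1$. Since $x\mapsto x^{-p/h}$ is convex,
$$\sum_\lambda\sum_jd_j(\lambda)^p\ge\sum_\lambda D(\lambda)^{p/h}
\ge(t+1)^{1+p/h}.$$
Hence $\mn_t\asymp t^q$.

\emph{Intermediate growth.} Write $\alpha=p/h$ with $1\le p<h$. Let $I$ range
over the $h$ cyclic intervals of length $p$ in $\{1,\dots,h\}$. Each level
belongs to exactly $p$ of them. For each $I$, start in dimension $2$ with no
letters, and add the separators $1,\dots,h$ in turn. Use the product
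construction for $j\in I$ and the sum construction for $j\notin I$. Let
$F_I(w)$ be the norm of the resulting product along $w$. The direct sum of
these $h$ families has $\|A_w\|=\sum_IF_I(w)$.

Define $g_I=1$ at the leaves. At a node of level $j$, let $g_I$ be the sum of
its values at the children if $j\in I$, and their maximum otherwise. The two
norm formulas give, by induction on the level,
$$g_I(w)\le\log F_I(w)\le\bigl(1+h\log(t+3)\bigr)\,g_I(w).$$
For the balanced word $g_I\le N^p$, so $\log\mn_t=O(t^\alpha\log t)$.

For the lower bound we prove an inequality of Loomis--Whitney type:
$\prod_Ig_I(z)\ge(|z|+1)^p$ for every node $z$. It holds at the leaves. Let
$z$ have level $j$ and children $z_\nu$. Apply H\"older's inequality to the
$p$ intervals that contain $j$, and use $g_I(z)\ge g_I(z_\nu)$ for the
others. This gives
$$\prod_Ig_I(z)\ge\Bigl(\sum_\nu\prod_Ig_I(z_\nu)^{1/p}\Bigr)^p
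\ge\Bigl(\sum_\nu(|z_\nu|+1)\Bigr)^p=(|z|+1)^p .$$
So for every word some $I$ has $g_I(w)\ge t^{p/h}$, and
$\log\mn_t\ge t^\alpha$.
\end{proof}

We now verify the examples of the introduction. We also show that logarithmic
factors cannot be removed from Theorems~\ref{thalpha} and~\ref{thq}.

\begin{propp}\label{proplog}
The pair \eqref{exsqrt} has $\log\mn_t\asymp\sqrt t$, and the pair
\eqref{exlog} has $\mn_t\asymp t^2/\log t$. There is also a pair with
$\log\mn_t\asymp\sqrt{t\log t}$.
\end{propp}

\begin{proof}
Call the two letters $a$ and $b$, and write
$$w=a^{m_r-1}\,b\,a^{m_{r-1}-1}\,b\cdots b\,a^{m_1-1},\qquad m_k\ge1,\quad
\sum_km_k=t+1 .$$
Put $m=\max_km_k$.

For \eqref{exsqrt}, the sum construction gives
$\|A_w\|=2^{r-1}+2+\sum_k2^{m_k-1}$. Its logarithm is of order $r+m$, and the
least value of $r+m$ is of order $\sqrt t$.

For \eqref{exlog}, count the walks through the letters of $w$. Exactly $r+2$
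of them avoid state $2$. Any other walk is in state $2$ during a nonempty
interval of the $m_k$ positions that belong to one block $a^{m_k-1}$, its two
ends included. The interval determines the earlier part of the walk.
Afterwards the walk moves to state $3$, unless the word has ended, and it may
pass to state $4$ at any later letter $b$. This leaves between $k/2$ and $k$
possibilities. Therefore
$$\|A_w\|\asymp\sum_{k=1}^rk\,m_k^2 .$$
By the Cauchy--Schwarz inequality, this sum is at least $(t+1)^2/H_r$, where
$H_r=\sum_{k\le r}1/k=O(\log t)$. Conversely, take $r=\lfloor\sqrt t\rfloor$,
and round the numbers $(t+1)/(kH_r)$ to integers $m_k$ with sum $t+1$. For
large $t$ they are positive, and the sum above is $O(t^2/\log t)$.

For the last claim, take the direct sum of the product construction applied
to $B_a=J_2$ and the sum construction applied to $B_a=(2)$, both with
separator $b$. Then
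$$\log\|A_w\|\asymp m+\sum_k\log(m_k+1)\ge m+\frac{t\log(m+1)}{m},$$
by concavity of the logarithm. The right side is at least a constant times
$\sqrt{t\log t}$. Blocks of nearly equal length $\sqrt{t\log t}$ attain this
order.
\end{proof}

\section{Beyond the norm of nonnegative matrices}\label{problems}

The proofs treat each entry separately, so they also apply to a single entry
or to any nonnegative combination of entries. In this form they describe the
smallest \emph{nonzero} products of a mortal set as well.

\begin{corr}\label{corseries}
Let $f(w)=x^TA_wy$, where the matrices and the vectors $x,y$ have nonnegative
integer entries. Suppose that $f(w)\ne0$ for arbitrarily long words, and put
$$f_t=\min\{f(w) : |w|\ge t,\ f(w)\ne0\}.$$
Then $f_t$ is bounded, or satisfies the estimates of case 3 or case 4 with a
computable rational exponent, or has $\log f_t\asymp t$.
\end{corr}

\begin{proof}
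In the proofs of Theorems~\ref{thalpha} and~\ref{thq}, keep only the schemes
whose value satisfies $x^Tsy\ne0$. In the definitions of tameness,
$\alpha(S)$ and $q(S)$, keep only the entries with $x_iy_j\ne0$.
Lemmas~\ref{lemlowE} and~\ref{lemlowP} produce schemes of value $[w]$, so they
give the same lower bounds for $f(w)$ in terms of $|w|$. For the upper
bounds, replace Lemma~\ref{lemlength} by the longest instance with parameters
$\lceil t^{\xi_k}\rceil$. Its length lies between $t$ and $Ct$.
\end{proof}

Negative entries are allowed if the matrices preserve a suitable cone.

\begin{corr}
The classification of the introduction holds for every finite set of integer
matrices that preserves a pointed rational polyhedral cone with nonempty
interior.
\end{corr}

\begin{proof}
After transposing if necessary, let the cone consist of row vectors. By
Gordan's lemma, its lattice points are generated by finitely many nonzero
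vectors $v_1,\dots,v_d$. Choose nonnegative integer matrices $B_a$ with
$v_iA_a=\sum_jB_a(i,j)v_j$. Let $\phi$ be a linear form that is positive on
the nonzero points of the cone. The $v_i$ span the space, and $\phi$ is
comparable to the norm on the cone. So
$\|A_w\|\asymp\sum_i\phi(v_iA_w)\asymp\|B_w\|$.
\end{proof}

Some hypothesis of this kind is necessary for an algorithm to exist, since
mortality is undecidable for arbitrary integer matrices \cite{Pat}. Two
questions remain open in the nonnegative case.

\begin{probb}
What is the exact order of $\mn_t(\Sigma)$ in case 3, and of its logarithm in
case 4? Is it always a product of rational powers of $t$ and of finitely many
iterated logarithms of $t$?
\end{probb}

\begin{probb}
Can the exponents $q$ and $\alpha$ themselves be computed in polynomial
space?
\end{probb}

\section{Conclusion and remarks}

Together with \cite{JPB}, our results give the possible types of growth at
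both extremes for products of nonnegative integer matrices. The largest
products have integer degree or grow exponentially, and their type is found
in polynomial time. The smallest products have rational degree, intermediate
growth or exponential growth, and finding their type is PSPACE-complete. Our
estimates are sharp only up to logarithmic factors, and
Proposition~\ref{proplog} shows that such factors do occur. The method uses
the absence of cancellation throughout. It therefore does not settle whether
boundedness of the \emph{largest} products of signed integer matrices can be
decided in polynomial time. That problem was recently placed in PSPACE
\cite{AGLSW}.

\end{document}
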